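\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{propn}[equation]{Proposition}
\newcommand\sym{\mathfrak S}
\newcommand\F{\mathbb F}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\one{\mathbf 1}
\newcommand\wt{\operatorname{wt}}
\newcommand\val{\operatorname{val}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[The largest irreducible spin representations]{The largest irreducible spin representations of\\ symmetric and alternating groups\\ in odd characteristic}
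\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We show that the largest irreducible spin representation of the symmetric or alternating group of degree $n$ in characteristic $p$ has dimension $\sqrt{n!}\,\theta_p^{\,n+o(n)}$, where $\theta_p<1$ is given by an explicit concave variational problem. We also show that, up to a factor $e^{o(n)}$, this is the dimension of the largest irreducible linear representation. The proof uses projective characters, RoCK blocks, total positivity and logarithmic potential theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dimensions of the irreducible modular representations of the symmetric groups and their double covers are unknown in general. The hook-length and bar-length formul\ae{} supply the answer when an ordinary irreducible representation stays irreducible, or homogeneous, modulo $p$. But this is rare, as one sees from the classification for symmetric groups completed in \cite{Fa}, and from the work of Fayers and Morotti \cite{FM} on spin representations for $p=3$. Here we consider all the irreducible spin representations, in every odd characteristic, and determine how large they can be up to a subexponential factor.

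Let $\F$ be an algebraically closed field of odd characteristic $p$. Let $\hat\sym_n$ and $\hat{\mathfrak A}_n$ be proper double covers of the symmetric and alternating groups, and let $\cT_n$ be the twisted group superalgebra over $\F$ whose modules are the spin modules for $\hat\sym_n$. Write $\hat b(n)$ for the largest dimension of an irreducible $\cT_n$-supermodule, and $b(n)$ for the largest dimension of an irreducible $\F\sym_n$-module. In Section~\ref{configsec} we define a number $F_p$ as the supremum of a quadratic functional on families of measures satisfying linear inequalities. Put $\theta_p=\sqrt{2F_p}$.

\begin{theor}\label{main}
For every odd prime $p$ we have $0<\theta_p<1$, and as $n\to\infty$
\[
\hat b(n)=\sqrt{n!}\;\theta_p^{\,n+o(n)}.
\]
Furthermore $\hat b(n)=b(n)\,e^{o(n)}$.
\end{theor}

In characteristic $0$ both maxima are $\sqrt{n!}\,e^{-O(\sqrt n)}$, simply because the squares of the degrees add up to $n!$. Much finer results are known there: see \cite{LS,VK,AE} for linear representations and \cite{BHR} for spin representations. In characteristic $p$ that argument is unavailable, and by Theorem~\ref{main} its conclusion is false. The agreement of $\hat b(n)$ with $b(n)$ has no obvious explanation: the two theories are governed by different affine Lie algebras, and tensoring with a basic spin module only compares them to within a factor of about $2^{n/2}$. Earlier asymptotic work in characteristic $p$ includes the lower bounds of Guralnick, Larsen and Tiep \cite{GLT}, which are aimed at small representations, and Rostam's limit shape for regularised random partitions \cite{Ro}.

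Passing from supermodules to modules for either double cover changes dimensions by a factor of at most $2$, and there are only $e^{O(\sqrt n)}$ irreducible modules. So Theorem~\ref{main} immediately gives the following.

\begin{theor}
Let $G$ be $\hat\sym_n$ or $\hat{\mathfrak A}_n$.
\begin{enumerate}
\item The largest irreducible spin $\F G$-module has dimension $\sqrt{n!}\,\theta_p^{\,n+o(n)}$.
\item The largest semisimple quotient of $\cT_n$ has dimension $n!\,\theta_p^{\,2n+o(n)}$.
\item The reduction modulo $p$ of an ordinary spin representation of $G$ of degree $\sqrt{n!}\,e^{-o(n)}$ has at least $\theta_p^{-n+o(n)}$ composition factors.
\end{enumerate}
\end{theor}

The proof has three parts. In Section~\ref{nestsec} we construct a family of irreducible characters, which we call \emph{nested}, and show that every irreducible module is a composition factor of the restriction of a nested one through $O(\sqrt n)$ steps. For $p=3$ the nested spin characters are combinations of the characters labelled by the special partitions of \cite{FM}. In Section~\ref{dimsec} we express the degree of a nested character as a sum of non-negative terms. These terms involve irreducible characters of Schur algebras, which can themselves be analysed using nested linear characters. For this reason we treat linear and spin representations together throughout. Iteration leads to a variational problem on a tree, in which the spin case corresponds to the configurations fixed by a reflection. In Section~\ref{varsec} we prove that the problem is concave, so that imposing this symmetry costs nothing.

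We use the results of Turner \cite{Tu}, Kleshchev--Livesey \cite{KL}, Kleshchev \cite{K2} and Fayers--Kleshchev--Morotti \cite{FKM} on RoCK blocks. Several ideas also come from elsewhere. Nested characters are modelled on extremal vectors in level zero representations \cite{BN}. The argument with vanishing on diagonals in Section~\ref{projsec} is in the style of Feigin and Stoyanovsky \cite{FS}, and related difference conditions appear for $p=3,5$ in \cite{BMO,ABO}. The matrices in Section~\ref{dimsec} are totally non-negative loops in the sense of Lam and Pylyavskyy \cite{LP}. The interaction in our formula is that of a Nikishin system \cite{NS}, and its spin version resembles the Bures ensemble \cite{FK}.

We do not have a closed form for $\theta_p$. It is close to $1$ even for $p=3$: the bar-length formula applied to the $3$-bar cores gives $\theta_3\ge 2^{-2/3}3^{-1/2}e>0.988$. We also leave open the true size of the error terms in Theorem~\ref{main}.

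\section{Background}

The odd prime $p$ is fixed, and implied constants may depend on it. We work with two cases in parallel. In the \emph{linear case}, ``module'' means $\F\sym_n$-module and we set $l=p-1$. In the \emph{spin case}, it means $\cT_n$-supermodule and we set $l=\frac12(p-1)$. We call $n$ the \emph{size} of the module.

\subsection{Characters and symmetric functions}

We follow \cite{Mac} for symmetric functions. Let $\chi^\la$ be the ordinary irreducible character (or supercharacter) labelled by a partition (or strict partition) $\la$ of $n$, and let $\ell(\la)$ be the length of $\la$. The characteristic map sends $\chi^\la$ to $s_\la$ in the linear case and to $2^{\lceil(n-\ell(\la))/2\rceil}Q_\la$ in the spin case. Projective characters vanish on $p$-singular elements, so their characteristics are polynomials in the power sums of degree prime to $p$ (and odd, in the spin case).

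A series $H(u)=\sum_rh_ru^r$ with $h_0=1$ defines a specialisation. In the linear case we send the $r$th complete symmetric function to $h_r$. In the spin case we require $H(u)H(-u)=1$, and send $Q_{(r)}$ to $h_r$. We write $\chi^\la(H)$ for the value of $s_\la$ or $Q_\la$, and extend linearly. If $\chi$ is a combination of characters $\chi^\la$ with $|\la|=n$ and $\ell(\la)=k$, then
\begin{equation}\label{exp}
\chi(e^{su})=\frac{s^n}{n!}\chi(1)\quad\text{(linear)},\qquad
\chi(e^{su})=2^{-\lceil(n-k)/2\rceil}\frac{s^n}{n!}\chi(1)\quad\text{(spin)}.
\end{equation}
We write $\Delta(X)$ for the Vandermonde product of a set of variables $X$.

\subsection{The abacus, induction and restriction}

We encode $\la$ by a set $\beta$ of \emph{beads}, and write $\chi^\beta=\chi^\la$. In the linear case $\beta=\{\la_j+k-j\mid1\le j\le k\}$ for some $k\ge\ell(\la)$; in the spin case $\beta$ is the set of parts of $\la$. A bead $x$ lies on \emph{runner} $x\bmod p$. Induction is a sum of exact functors, the $j$-inductions, which move a bead from $x$ to $x+1$. In the linear case $x\equiv j\pmod p$, with $k$ fixed. In the spin case $0\le j\le l$ and $x\equiv j$ or $-1-j$, and $0$-induction may also create a bead at $1$.

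Let $e_j$ be the map on Grothendieck groups given by $j$-restriction, divided by $2$ if we are in the spin case, $j\ne0$ and the block is of type Q. We need the following consequence of the modular branching rules \cite[Chapters 11 and 22]{K1}.

\begin{lemma}\label{branch}
If $D$ is irreducible and $m$ is maximal such that $e_j^mD\ne0$, then $e_j^{(m)}D=e_j^mD/m!$ is the class of an irreducible module.
\end{lemma}

In the ordinary spin branching rule, the coefficient is $2$ on passing from an odd to an even partition and $1$ otherwise. If $\beta$ avoids runner $0$, then $\beta$ is odd exactly when its block has type Q. So for such $\beta$ and $j\neq0$, the character $e_j\chi^\beta$ is the sum over all possible moves with coefficient $1$, as in the linear case. Suppose that $\beta$ also avoids runner $p-1$, and has $t+1$ beads on runner $1$, including the bead $1$. There are $(2t+1)!/2^t$ ways to delete this bead and lower the other $t$ by $2$, each with coefficient $2^t$. So $e_0^{(2t+1)}\chi^\beta$ is a single irreducible supercharacter.

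\subsection{Schur algebras}

Let $L_\mu$ be the character of the irreducible polynomial representation of highest weight $\mu$ over $\F$, regarded as a symmetric function. We use the following standard facts \cite{Gr,Ja}. The function $L_\mu$ is a combination of the $s_\la$ with $\la\trianglelefteq\mu$ having the same $p$-core as $\mu$. The $L_\mu$ with $\mu_1\le d$ form a basis of $\Lambda(d)=\langle s_\mu\mid\mu_1\le d\rangle$. If $Y$ is a finite multiset of positive reals and $\mu_1\le d$, then
\begin{equation}\label{crude}
0\le L_\mu(Y)\le s_\mu(Y)\le\prod_{y\in Y}(1+y)^d.
\end{equation}
If $\mu=\mu^0+p\mu^1$ with $\mu^0$ restricted, then Steinberg's theorem gives $L_\mu(Y)=L_{\mu^0}(Y)L_{\mu^1}(Y^p)$, where $Y^p=\{y^p\mid y\in Y\}$. Finally let $\omega$ be the involution $s_\la\mapsto s_{\la'}$. The virtual character of $\sym_n$ with characteristic $\omega L_\mu$ reduces modulo $p$ to the James module $D^{\mu'}$ if $\mu$ is restricted, and to zero otherwise.

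\subsection{RoCK blocks}

Given non-negative integers $d=(d_1,\dots,d_l)$, consider the core (or bar core) whose beads occupy the smallest $d_i+\dots+d_l$ positions on runner $l+1-i$, for $1\le i\le l$. For a multipartition $\nu=(\nu^1,\dots,\nu^l)$, define $\beta(\nu)$ by adding $p\nu^i_r$ to the $r$th largest bead on runner $l+1-i$, for all $i$ and $r$. Let $Y_1,\dots,Y_l$ be infinite sets of variables, let $Y_0=\varnothing$, and put $s_\la(Y/Y')=\sum_\alpha s_\alpha(Y)s_{\la'/\alpha'}(Y')$.

\begin{propn}\label{rock}
Suppose $d_i>w$ for all $i$. The Grothendieck group of the block of weight $w$ with this core can be identified with the group of functions of degree $w$ symmetric in each of $Y_1,\dots,Y_l$, in such a way that the irreducible modules are the products $\prod_iL_{\mu^i}(Y_i)$ and $\chi^{\beta(\nu)}$ reduces to $\prod_is_{\nu^i}(Y_{i-1}/Y_i)$.
\end{propn}

\begin{proof}
The linear case is Turner's formula \cite[Corollary 134]{Tu}. The spin case is a consequence of \cite{K2}, as anticipated there; we give the deduction.

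For $1\le i\le l$ and $j=l-i$, let $g(m,i)$ be the Gelfand--Graev word
\[
l^m\,(l-1)^{2m}\cdots(j+1)^{2m}\,j^m\cdots1^m\,0^{2m}\,1^m\cdots j^m.
\]
For a multicomposition $\alpha$ of $w$, let $g(\alpha)$ be the concatenation of the words $g(\alpha^i_r,i)$. Fix a weight of the core. For $M$ in the block, take the dimension of the weight space of $M$ for this weight followed by $g(\alpha)$, and divide by the factorials of the exponents in $g(\alpha)$. Let $G(M)$ be the function with this number as the coefficient of $Y^\alpha$.

By \cite{KKT,KL}, the block is Morita superequivalent, up to a Clifford factor, to a cyclotomic quiver Hecke superalgebra. This multiplies the weight multiplicities of irreducible modules by a constant depending only on the block. Truncating to the weights which begin with a weight of the core gives a matrix algebra over a quotient of the imaginary cuspidal algebra. By \cite[Theorems A, F, H, I, J]{K2}, the irreducible modules for the cuspidal algebra are labelled by multipartitions $\mu$ of $w$, and the rank of the divided power idempotent of $g(\alpha)$ on the module labelled $\mu$ is the coefficient of $Y^\alpha$ in $\prod_iL_{\mu^i}(Y_i)$. So there is a constant $c$ such that, for $D$ irreducible, $G(D)$ is either zero or $c\prod_iL_{\mu^i}(Y_i)$, with different $D$ giving different $\mu$.

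By the formula for Gelfand--Graev induction in \cite{FKM}, the divided power induction operator for $g(m,i)$ adds $m$ nodes to the bar quotient, forming a vertical strip on runner $j+1$ and a horizontal strip on runner $j$. When runner $0$ stays empty, each possibility has coefficient $2^{m(p-2)/2}$, once the supercharacters of odd partitions are divided by $\sqrt2$. The Pieri rules now give $G(\chi^{\beta(\nu)})=c'\prod_is_{\nu^i}(Y_{i-1}/Y_i)$ with $c'$ independent of $\nu$.

These products form a basis, and the number of irreducible modules in the block is the number of $l$-multipartitions of $w$. So no $G(D)$ is zero, and every $\mu$ occurs. For $\nu=((w),\varnothing,\dots,\varnothing)$ we find that $\chi^{\beta(\nu)}$ reduces to $c'/c$ times an irreducible module. As $\beta(\nu)$ has no part divisible by $p$, the regularisation theorem \cite{BK} provides a composition factor of multiplicity $1$. Hence $c'=c$.
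\end{proof}

\section{Nested characters}\label{nestsec}

\subsection{Definition and irreducibility}

Identify $\chi^\beta$, for $\beta=\{\beta_1>\dots>\beta_k\}$, with a formal wedge $\langle\beta_1\rangle\wedge\dots\wedge\langle\beta_k\rangle$. Put $v_j(z)=\sum_{a\ge0}z^a\langle pa+j\rangle$. For finite sets of variables $U_1,\dots,U_l$, not necessarily disjoint, define
\[
\tau(U_1,\dots,U_l)=\pm\bigwedge_{j=1}^l\Bigl(\frac1{\Delta(U_j)}\bigwedge_{z\in U_j}v_j(z)\Bigr).
\]
This is a power series whose coefficients are virtual characters. We choose the sign so that the constant term is a character.

Given $d=(d_1,\dots,d_l)$, take disjoint sets of variables $V_i$ with $|V_i|=d_i$, and put
\[
W_i=V_i\cup\dots\cup V_l,\qquad\tau_d=\tau(W_l,\dots,W_1),\qquad k=\textstyle\sum_iid_i.
\]
Every label in $\tau_d$ has exactly $k$ parts. Define a multilinear map $N_d$ on $\Lambda(d_1)\times\dots\times\Lambda(d_l)$ by
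\begin{equation}\label{ndef}
\tau_d=\sum_\mu N_d(s_{\mu^1},\dots,s_{\mu^l})\prod_is_{(\mu^i)'}\bigl((-1)^{i-1}V_i\bigr),
\end{equation}
where the sign multiplies each variable. A \emph{nested character} with $k$ beads is a virtual character $N_d(L_{\mu^1},\dots,L_{\mu^l})$ with $\mu^i_1\le d_i$ for all $i$. Its size is the size of the core plus $p\sum_i|\mu^i|$.

\begin{propn}\label{irred}
Every nested character reduces modulo $p$ to an irreducible module. If $d^+$ is obtained from $d$ by increasing one entry by $1$, then the nested character $N_d(f)$ is a composition factor of the restriction of $N_{d^+}(f)$ through $O(k+1)$ steps.
\end{propn}

\begin{proof}
Let $w$ be the total degree of $f=(f_1,\dots,f_l)$, and suppose first that every $d_i$ exceeds $w$. When a bead on runner $l+1-i$ is increased by $p$ it passes $i-1$ other beads. So in degree $w$ the series $\tau_d$ agrees with $\sum_\nu\chi^{\beta(\nu)}\prod_is_{\nu^i}((-1)^{i-1}W_i)$. By Proposition~\ref{rock} and the Cauchy identities, this reduces to
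\[
\prod_i\prod_{z\in W_i}\frac{\prod_{y\in Y_i}(1+(-1)^{i-1}yz)}{\prod_{y\in Y_{i-1}}(1-(-1)^{i-1}yz)}=\prod_i\prod_{z\in V_i}\prod_{y\in Y_i}\bigl(1+(-1)^{i-1}yz\bigr).
\]
Hence $N_d(f)$ reduces to $\prod_if_i(Y_i)$, which is irreducible.

To decrease $d$ we use two operations.
\begin{enumerate}
\item If $1\le j<l$ and $U_j\subseteq U_{j+1}$, let $m=|U_{j+1}|-|U_j|$. Since $e_j$ acts as the derivation $v_{j+1}(z)\mapsto v_j(z)$, applying $e_j^{(m)}$ to $\tau(U_1,\dots,U_l)$ interchanges $U_j$ and $U_{j+1}$.
\item We can pass from $\tau(U_l\cup\{0\},U_1,\dots,U_{l-1})$ to $\tau(U_1,\dots,U_l)$, where $0$ denotes an extra variable set to zero. Indeed, every bead set in the first series contains $1$. We must delete this bead, replace each other bead $pa+1$ by $p(a-1)+l$, and subtract $1$ from the remaining beads. In the linear case this is achieved by the maximal divided power of $e_0$, followed by reducing the number of beads by one. In the spin case it is achieved by the maximal divided powers of $e_0,e_1,\dots,e_l$ in turn.
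\end{enumerate}
At each step one further application of $e_j$ gives zero, and the step is reversed up to a non-zero scalar by the corresponding induction. So by Lemma~\ref{branch} these operations take coefficients with irreducible reduction to coefficients with irreducible reduction.

Suppose $d^+_i=d_i+1$. Setting the extra variable in $\tau_{d^+}$ to zero gives
\[
\tau(W_l,\dots,W_{i+1},W_i\cup\{0\},\dots,W_1\cup\{0\}).
\]
Move the last $i$ arguments to the front using (1), and then apply (2) $i$ times. The result is $\tau_d$, and $O(k+1)$ nodes have been removed. Thus $N_{d^+}(f)$ is taken to $N_d(f)$, and both statements follow.
\end{proof}

\subsection{Projective modules}\label{projsec}

For $a\ge0$ define \emph{window} $a$ to be $\{pa+l-p+1,\dots,pa+l\}$. Define $\|\beta\|$ to be the sum, over the beads of $\beta$, of the squares of their window numbers. The \emph{labels} of a projective module are those occurring in its ordinary character.

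\begin{lemma}\label{wheel}
Let $P\neq0$ be projective, and let $k$ be the least length of a label of $P$. Among the labels with $k$ beads choose $\beta$ with $\|\beta\|$ maximal. Then $\beta$ has at most $l$ beads in each window.
\end{lemma}

\begin{proof}
Evaluate the characteristic of $P$ at $x_1,\dots,x_k$. Only labels of length $k$ survive, and we obtain $A(x)/\Delta(x)$ in the linear case and $A(x)\prod_{i<j}(x_i+x_j)/\Delta(x)$ in the spin case. Here $A=\sum_\gamma c_\gamma\det(x_i^{\gamma_j})$, summed over the labels $\gamma$ with $k$ beads, and each $c_\gamma$ is positive.

Suppose $l+1$ of the variables are distinct $p$th roots of the same number. In the linear case they contribute nothing to the relevant power sums. In the spin case they contribute the same as the negatives of the other $l$ roots. Either way, we are evaluating the characteristic at fewer than $k$ variables, which gives zero. As $A$ is alternating, it therefore vanishes whenever $l+1$ variables have the same $p$th power.

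Write $A=\sum_ex^eA_e(x_1^p,\dots,x_k^p)$, where the entries of $e$ run over window $0$. Varying the choice of roots, we see that each $A_e$ vanishes when $l+1$ of its arguments coincide. The label $\beta$ gives a monomial in some $A_e$ whose exponents are the window numbers of its beads. If $l+1$ of these exponents are equal, identify the corresponding arguments. Our monomial must then cancel with another one, in which these $l+1$ exponents have the same sum and the other exponents are unchanged. By strict convexity this gives a label $\gamma$ with $\|\gamma\|>\|\beta\|$, a contradiction.
\end{proof}

\begin{propn}\label{dom}
Every irreducible module $D$ of size $n$ is a composition factor of the restriction, through $O(k+1)$ steps, of a nested character with $k$ beads, where $2p\mid k$ and $k=O(\sqrt n+1)$. In the linear case, if $D=D^\la$ then we can take $k\le\ell(\la)+2p$.
\end{propn}

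\begin{proof}
Let $P$ be the projective cover of $D$. We only use $j$-induction and $j$-restriction for $0\le j<l$. These move beads within their windows, apart from creating or deleting beads in window $0$ in the spin case.

In the linear case choose $\beta$ as in Lemma~\ref{wheel}. In the spin case choose a label $\beta$ with as few beads as possible outside window $0$, and subject to this with $\|\beta\|$ maximal. Apply to $P$ the restrictions which delete the beads of $\beta$ in window $0$. Lemma~\ref{wheel} applies to the resulting projective module and to what is left of $\beta$. So in both cases $\beta$ has at most $l$ beads in each window, and hence has $O(\sqrt n+1)$ beads.

Let $\beta^+$ be obtained by moving the beads of $\beta$ to the largest positions in their windows, and in the spin case filling all of $1,\dots,l$. Let $k=|\beta^+|$. This takes $O(k)$ moves, and the corresponding inductions take $P$ to a projective module $P^+$ having $\beta^+$ as a label. By the choice of $\beta$, every label $\gamma$ of $P^+$ with $k$ beads (and containing $1,\dots,l$, in the spin case) satisfies $\|\gamma\|\le\|\beta^+\|$.

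Let $d_i$ be the number of windows containing exactly $i$ beads of $\beta^+$. Match these windows with the variables $z\in V_i$, writing $a(z)$ for the window matched with $z$. Consider the coefficient of $\prod_i\prod_{z\in V_i}z^{ia(z)}$ in $\tau_d\prod_i\Delta(W_i)$. Its terms arise by choosing, for each $z\in V_i$, one bead on each of the runners $l+1-i,\dots,l$, with window numbers adding up to $ia(z)$. Choosing them all in window $a(z)$ gives $\pm\chi^{\beta^+}$. Any other choice gives zero or $\pm\chi^\gamma$ with $\|\gamma\|>\|\beta^+\|$, and in the spin case $\gamma$ contains $1,\dots,l$. So $P^+$ pairs non-trivially with this coefficient, and therefore with some nested character $N_d(f)$. By Proposition~\ref{irred} and Frobenius reciprocity, $D$ is a composition factor of the restriction of $N_d(f)$.

Finally use Proposition~\ref{irred} to increase $d_1$ until $2p\mid k$. The last statement holds because $\la$ is a label of $P$.
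\end{proof}

For a finite multiset $Y$ of positive reals, put $H_Y(u)=\prod_{y\in Y}(1+yu)$.

\begin{cor}\label{schur}
Work in the linear case.
\begin{enumerate}
\item If $N$ is a nested character with $k$ beads, then there is a restricted $\mu$ with $\mu_1\le k$ such that $N(H_Y)=L_\mu(Y)$ for all $Y$.
\item If $\mu$ is restricted, then there is a nested character $N$ with $k\le\mu_1+2p$ beads, where $2p\mid k$, and an integer $j=O(k+1)$, such that $L_\mu(Y)\le y^{-j}N(H_{Y'})$ for all $Y$ and $y>0$. Here $Y'$ is $Y$ together with $j$ copies of $y$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $D^{\mu'}$ be the reduction of $N$. It is a composition factor of a Specht module with $k$ rows, so $\mu_1\le k$. Both $N$ and $\omega L_\mu$ are combinations of characters in the same block whose labels have at most $k$ rows. These labels have no beads on runner $0$, so they are $p$-regular, and the reductions of the characters are linearly independent. Hence $N$ has characteristic $\omega L_\mu$.

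(2) Apply Proposition~\ref{dom} to $D^{\mu'}$. Let $j$ be the number of steps, and let $\omega L_\nu$ be the characteristic of the nested character. The coefficient of $y_1\cdots y_j$ in $L_\nu(Y,y_1,\dots,y_j)$ is the character of a polynomial representation, and the Schur functor shows that $L_\mu$ occurs in it. Now set each $y_i$ equal to $y$.
\end{proof}

\section{A dimension formula}\label{dimsec}

\subsection{Total positivity}

Say that $H$ is \emph{admissible} if it is a product of factors $1+x_ju$ or $(1-x_ju)^{-1}$ with $x_1,\dots,x_r>0$, where the first factor is of the first kind, and the degree of the rational function $H$ is divisible by $p$. Let $\Gamma(z)$ be the product of $1-x_j^pz$ over the factors of the second kind. Define a $p\times p$ matrix $g(z)$ by
\begin{equation}\label{gdef}
g_{ij}(z)=\sum_{a\ge0}h_{pa+j-i}z^a=\frac1p\sum_{u^p=z}u^{i-j}H(u).
\end{equation}
This is the matrix of multiplication by $H(u)$ in the basis $u^l,u^{l-1},\dots,u^{l+1-p}$, where $z=u^p$. Let $A_i(z)$ be its leading $i\times i$ minor. Factorise $g$ as a lower triangular matrix times an upper unitriangular matrix $R(z)$. Write $R_i(z)$ for the $i$th row of $R(z)$, and $\varepsilon_i$ for the $i$th unit vector.

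A matrix is \emph{totally non-negative} if all its minors are non-negative. Such a matrix $M$ has non-negative real eigenvalues \cite{Pi}, and if its entries are positive then its non-zero eigenvalues are simple \cite{FGJ}. Also, the top left entry of $Mf(M)^2$ is non-negative for every real polynomial $f$. For totally positive $M$ this holds because the eigenvalues interlace with those obtained on deleting the first row and column, and the general case follows by density \cite{Pi}.

\begin{lemma}\label{zeros}
Suppose $H$ is admissible and $1\le i<p$. There is a finite set $Z_i$ of positive reals with sum at most $h_1^p$, and there are numbers $a_x\ge0$ for $x\in Z_i$ with sum $h_1$, such that, writing $\bar x=(-1)^i/x$,
\[
\Gamma(z)A_i(z)=\prod_{x\in Z_i}(1-z/\bar x),\qquad R_i(z)=\varepsilon_i+\sum_{x\in Z_i}\frac{a_x}{1-z/\bar x}R_{i+1}(\bar x).
\]
\end{lemma}

\begin{proof}
Let $\mathsf X=\operatorname{diag}(x_1,\dots,x_r)$ and let $\one$ be the all-ones column. Put $\mathsf L_{jj'}=1$ if $j'<j$, or if $j'=j$ and the $j$th factor is of the second kind, and $\mathsf L_{jj'}=0$ otherwise. Let $\mathsf U=\one\one^{\mathsf t}-\mathsf L$. The staircase matrices $\mathsf L$ and $\mathsf U$ are totally non-negative.

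Take a sequence $(v_t)_{t\in\mathbb Z}$ with $v_{t-p}=zv_t$, and convolve it with the factors of $H$ in turn. Let $\delta_t(j)$ be the change in the $t$th term caused by the $j$th factor, and $v'_t=v_t+\one^{\mathsf t}\delta_t$ the final sequence. Then
\[
\delta_{t+1}=\mathsf X(\mathsf L\delta_t+\one v_t)=\mathsf X(-\mathsf U\delta_t+\one v'_t),
\]
and $g(z)$ takes $(v_i,v_{i-1},\dots,v_{i+1-p})$ to the corresponding terms of $v'$. Set $v_0=\dots=v_{i+1-p}=0$, and consider these recurrences together with the equations $v'_1=\dots=v'_i=0$. Compute the determinant of this system in two ways, by eliminating first the $\delta_t$ or first the $v_t$. Since $\det(1-z(\mathsf{XL})^p)=\Gamma(z)$, we get
\[
\Gamma(z)A_i(z)=\det(1-(-1)^izT),\qquad T=(\mathsf{XL})^{p-i}(\mathsf{XU})^i.
\]
Taking $v_0=1$ instead gives
\[
R_{i,i+1}(z)=-v_1=\one^{\mathsf t}\delta_1=\one^{\mathsf t}(1-(-1)^izT)^{-1}\mathsf X\one.
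\]
The first row of $\mathsf U$ is positive, and every non-zero row of $\mathsf L$ has positive first entry. So every non-zero row of $T$ is positive. Deleting the zero rows and the matching columns, we see that the non-zero eigenvalues of $T$ are positive and simple. Let $Z_i$ be the set of these; its sum is $\operatorname{tr}T\le h_1^p$.

Every minor of $g$ becomes a polynomial on multiplying by $\Gamma$, by the Cauchy--Binet formula and the formula for the minors of an inverse matrix. So $R_i$ has at most simple poles, at the points $\bar x$. For $j>i+1$, the function $R_{ij}-R_{i,i+1}R_{i+1,j}$ is, up to sign, a minor of $g$ divided by $A_{i+1}$. The zeros of $\Gamma A_{i+1}$ have the opposite sign to $\bar x$, so this function and $R_{i+1}$ are regular at $\bar x$. Hence the residue of $R_i$ at $\bar x$ is a multiple of $R_{i+1}(\bar x)$. By \eqref{gdef} and the condition on the degree of $H$, the matrix $(u^{j-i}g_{ij}(u^p)/H(u))$ tends to the identity as $u\to\infty$, so $R_i(\infty)=\varepsilon_i$. This gives the formula for $R_i$, with
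\[
\sum_xa_xx^m=\one^{\mathsf t}T^m\mathsf X\one\qquad(m\ge0).
\]
In particular $\sum_xa_x=h_1$.

Write $T=\mathsf{XL}S\mathsf U$ with $S$ totally non-negative. For $\epsilon>0$ the matrix
\[
M=\begin{pmatrix}\one^{\mathsf t}\\\mathsf U\end{pmatrix}\mathsf X\begin{pmatrix}\one&\mathsf L\end{pmatrix}\begin{pmatrix}\epsilon&0\\0&S\end{pmatrix}
\]
is totally non-negative, and the top left entry of $M^{m+1}$ is $\epsilon\one^{\mathsf t}(T+\epsilon\mathsf X\one\one^{\mathsf t})^m\mathsf X\one$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $\sum_xa_xf(x)^2\ge0$ for every real polynomial $f$. So each $a_x$ is non-negative.
\end{proof}

\subsection{The formula}

Take $d$ with $2p\mid k$. Put $m=k/p$ in the linear case and $m=0$ in the spin case, and let $k_i=|W_1|+\dots+|W_i|-im$ for $0\le i\le l$. Set $k_{l+1}=0$ in the linear case and $k_{l+1}=k_l$ in the spin case. Then
\begin{equation}\label{cartan}
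d_i=2k_i-k_{i-1}-k_{i+1},
\end{equation}
and each $k_i$ is non-negative. For subsets $X_i\subseteq Z_i$ with $|X_i|=k_i$, define in the linear case
\[
\wt(X)=\prod_{i=1}^l\Bigl(\Delta(X_i)^2\prod_{x\in X_i}x\Bigr)\Bigm/\prod_{i=1}^{l-1}\prod_{x\in X_i,\,y\in X_{i+1}}(x+y).
\]
In the spin case, define $\wt(X)$ to be this expression divided by $\prod_{x\in X_l}x\prod_{x<y\in X_l}(x+y)$. Let $a_X$ be the product of the $a_x$ over all the $X_i$, and put
\begin{equation}\label{sum}
S_d(f;H)=\sum_Xa_X\wt(X)\prod_{i=1}^lf_i(Z_i\setminus X_i).
\end{equation}

\begin{propn}\label{formula}
Suppose $f_i\in\Lambda(d_i)$ for each $i$.
\begin{enumerate}
\item In the linear case $N_d(f)(H_Y)=S_d(f;H_Y)$ whenever $|Y|$ is a positive multiple of $p$.
\item In both cases $N_d(f)(e^{su})=\lim_{r\to\infty}S_d\bigl(f;(\frac{2r+su}{2r-su})^r\bigr)$ for $s>0$.
\end{enumerate}
\end{propn}

\begin{proof}
We show that for admissible $H$, with $H(u)H(-u)=1$ in the spin case,
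\begin{equation}\label{tauH}
\tau_d(H)=\sum_Xa_X\wt(X)\prod_i\prod_{z\in V_i}\frac{A_i(z)}{\prod_{x\in X_i}(1-z/\bar x)}.
\end{equation}
Both statements then follow from \eqref{ndef} and the dual Cauchy identity, since $\Gamma=1$ in (1) and $\Gamma\to1$ coefficientwise in (2).

In the linear case, the Jacobi--Trudi formula shows that $\pm\tau_d(H)\prod_i\Delta(W_i)$ is the determinant with a row $(z^bg_{ij}(z))_{0\le b<m,\,1\le j\le p}$ for each $i$ and each $z\in W_i$. Row operations take out the factor $\prod_i\prod_{z\in V_i}A_i(z)$ and replace these rows with $\Phi_i(z)=(z^bR_{ij}(z))_{b,j}$. By Lemma~\ref{zeros},
\begin{equation}\label{rel}
\Phi_i(z)=\sum_{0\le b<m}z^bP_{ib}+\sum_{x\in Z_i}\frac{a_x}{1-z/\bar x}\Phi_{i+1}(\bar x),
\end{equation}
where $P_{ib}$ is the unit vector in position $(b,i)$ plus a constant vector supported on positions with $j>i$.

In the spin case, $Q_\beta$ is the Pfaffian of the functions $Q_{(a,b)}$ for $a,b\in\beta$, and
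\[
\sum_{a,b\ge0} Q_{(a,b)}u^av^b=(H(u)H(v)-1)\frac{u-v}{u+v}.
\]
Define a matrix $C$ by $(u-v)(u^p+v^p)/(u+v)=\sum_{j,j'}C_{jj'}(u^p,v^p)u^{l+1-j}v^{l+1-j'}$. Then $C_{jj'}(z,z')$ vanishes unless $j+j'=p+1$, when it equals $\pm2z'$, $z-z'$ or $\pm2z$ according as $j\le l$, $j=l+1$ or $j>l+1$. So for $i\le l$ and $i'\le l+1$,
\begin{equation}\label{qq}
\sum_{a,b\ge0}Q_{(pa+l+1-i,\,pb+l+1-i')}z^az'^b=\frac{(g(z)C(z,z')g(z')^{\mathsf t})_{ii'}}{z+z'}.
\end{equation}
After taking out the same factor as before, $\pm\tau_d(H)\prod_i\Delta(W_i)$ becomes the Pfaffian of symbols $\Phi_i(z)$, for $z\in W_i$, under the alternating pairing
\[
\langle\Phi_i(z),\Phi_{i'}(z')\rangle=\frac{R_i(z)C(z,z')R_{i'}(z')^{\mathsf t}}{z+z'}\qquad(i,i'\le l+1).
\]
For $i\le l$ this has no pole along $z=-z'$, by \eqref{qq}. It tends to zero as $z\to\infty$, because $R_i(z)=\varepsilon_i+O(1/z)$. So it is the sum of its polar parts at the points $\bar x$. In other words, \eqref{rel} holds with $m=0$, modulo the radical of the pairing. We also have $\langle\Phi_{l+1}(z),\Phi_{l+1}(z')\rangle=(z-z')/(z+z')$.

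In either case, substitute \eqref{rel} for $i=1,\dots,l$ in turn and expand multilinearly. At stage $i$ we have the vectors $\Phi_i(z)$ for $z$ in $U=W_i\cup\bar X_{i-1}$, a set of size $m+k_i$; here $X_0=\varnothing$. Triangularity forces every $P_{ib}$ to be used. So we obtain a sum over subsets $X_i\subseteq Z_i$ of size $k_i$, in which these vectors are replaced by the $P_{ib}$ and the $\Phi_{i+1}(\bar x)$ for $x\in X_i$. The coefficient is the Cauchy--Vandermonde determinant
\[
\pm\Delta(U)\Delta(\bar X_i)\prod_{x\in X_i}\frac{a_x\bar x}{\prod_{z\in U}(\bar x-z)}.
\]
After stage $l$ we are left with $\pm\Delta(\bar X_l)$ in the linear case, and with Schur's Pfaffian $\pm\Delta(\bar X_l)/\prod_{x<y}(\bar x+\bar y)$ in the spin case. Multiplying these factors and using \eqref{cartan} to collect powers of $x$ gives \eqref{tauH}, up to a sign independent of $X$. The constant term of $\tau_d(H)$ is a Schur function or $Q$-function at a non-negative specialisation, so the sign can be taken to be $+$.
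\end{proof}

\section{The variational problem}\label{varsec}

\subsection{Limits of the sets $Z_i$}

All measures live on $(0,\infty)$, and $|\si|$ denotes the total mass of $\si$. Put $\zeta=\exp(\pi\sqrt{-1}/p)$. If $\int\log(1+x)\,d\si<\infty$, define $\phi_\si(u)=\int\log(1+xu)\,d\si(x)$. For $\phi=\phi_\si$ or $\phi(u)=u$, and $1\le i<p$, define a measure $\phi^{[i]}$ by
\[
\phi^{[i]}\bigl((r^{-p},\infty)\bigr)=\frac1\pi\operatorname{Im}\phi(r\zeta^i)\qquad(r>0).
\]
If $\phi\neq0$, the right-hand side has positive derivative in $r$. We abbreviate $\phi_\si^{[i]}$ to $\si^{[i]}$, and let $\si^{[p]}$ be the image of $\si$ under $x\mapsto x^p$. The maps $\si\mapsto\si^{[i]}$ are linear and positive, and $|\si^{[i]}|=i|\si|/p$.

Let $Y$ be a finite multiset depending on a parameter $s\to\infty$. We write $Y\to\si$ if $\sum_{y\in Y}y\le s^{O(1)}$, and $s^{-1}\sum_{y\in Y}f(y)\to\int f\,d\si$ for every continuous $f$ with $f(x)=O(\log(1+x))$ on $(0,\infty)$. Then $Y^p\to\si^{[p]}$, and $s^{-1}\log H_Y\to\phi_\si$ locally uniformly off $(-\infty,0]$. The limit is unaffected by deleting boundedly many elements, or by adding $O(s)$ copies of $1/s$.

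\begin{lemma}\label{asym}
Suppose either that $H=H_Y$ is admissible with $Y\to\si\ne0$ and $\phi=\phi_\si$, or that $H$ is as in Proposition~\textup{\ref{formula}(2)} with $r/s\to\infty$ and $\phi(u)=u$. Then $Z_i\to\phi^{[i]}$ for $1\le i<p$. On each compact subset of $(0,\infty)$, the gaps in $Z_i$ and the numbers $a_x$ are at least $c/s$ for some $c>0$. Furthermore
\begin{equation}\label{pot}
\int\log(1+xz)\,d\phi^{[i]}(x)=\sum_{a=1-i,\,3-i,\,\dots,\,i-1}\phi(z^{1/p}\zeta^a)\qquad(z\notin(-\infty,0]).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gdef} and the Cauchy--Binet formula, $A_i(z)=\sum_Uc_U\prod_{u\in U}H(u)$. Here $U$ runs over sets of $i$ distinct $p$th roots of $z$, and $c_U=p^{-i}\prod_{u\ne u'\in U}(1-u/u')$ is positive and invariant under rotation. The minor $A_iR_{i,i+1}$ is given by the same sum with each term multiplied by $\sum_{u\in U}u^{-1}$. On circles centred at $0$, the function $|H(u)|$ decreases with $|\arg u|$, and $\operatorname{Re}\phi(u)$ decreases strictly.

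Take $z=(-1)^i\rho^p$, with $\rho$ in a sufficiently thin complex neighbourhood of a compact interval in $(0,\infty)$. The two sets $\{\rho\zeta^{\pm a}\mid a=2-i,4-i,\dots,i\}$ dominate the others exponentially. So, up to a non-vanishing analytic factor,
\[
A_i(z)=1+e^{2\sqrt{-1}\,s\psi_s(\rho)}+O(e^{-cs}),
\]
where the exponential is $H(\rho\zeta^i)/H(\rho\zeta^{-i})$. The analytic functions $\psi_s$ converge uniformly, with limit $\operatorname{Im}\phi(\rho\zeta^i)$ for real $\rho$. So the zeros correspond to the solutions of $s\psi_s(\rho)\in\pi(\mathbb Z+\frac12)$, with error $o(1/s)$. This gives the gaps, and convergence on compact sets. At a zero, the displayed function has derivative of order $s$, while $A_iR_{i,i+1}$ divided by the same factor equals $(\zeta^i-\zeta^{-i})/\rho+o(1)$. Hence $a_x$ has order $1/s$.

At $(-1)^{i-1}z$ with $z>0$ a single set $U$ dominates. So $s^{-1}\sum_{x\in Z_i}\log(1+xz)$ tends to the right-hand side of \eqref{pot}. That expression tends to $0$ as $z\to0$, and is $O(z^{1/p})$ as $z\to\infty$. The inequalities
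\[
\sum_{x>1/\epsilon}\log(1+x)\le2\sum_x\log(1+x\sqrt\epsilon),\qquad\sum_{x<\epsilon}x\le2\epsilon\sum_x\log(1+x/\epsilon)
\]
now show that the two ends of $(0,\infty)$ contribute negligibly. Thus $Z_i\to\phi^{[i]}$, and \eqref{pot} holds for $z>0$ and then by analytic continuation.
\end{proof}

Every $\si$ as above is a limit of multisets, so \eqref{pot} holds for all $\phi_\si$, and by linearity for signed measures. It also holds for $\si^{[p]}$, by factorising $1+x^pz$.

\subsection{Configurations}\label{configsec}

For measures $\xi_1,\dots,\xi_{p-1}$ define
\[
E(\xi_1,\dots,\xi_{p-1})=\sum_{i=1}^{p-1}I(\xi_i)-\sum_{i=1}^{p-2}J(\xi_i,\xi_{i+1}),
\]
where $I(\eta)=\iint\log|x-y|\,d\eta\,d\eta$ and $J(\eta,\eta')=\iint\log(x+y)\,d\eta\,d\eta'$. Put $M(\eta)=\int_1^\infty\log x\,d\eta$.

Consider words $v$ in the letters $1,\dots,p$ which do not begin with $p$. Take a compactly supported positive measure $\xi_v$ for each non-empty word, with $\xi_v=0$ if $v$ ends in $p$, and with $\xi_v=0$ whenever the length $|v|$ exceeds some $h\ge1$. Put $k_v=|\xi_v|$ and $k_{v0}=0$. Starting from $\phi_\varnothing(u)=u$, define recursively
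\begin{align*}
\si_{vi}&=\phi_v^{[i]}-\xi_{vi},&d_{vi}&=2k_{vi}-k_{v(i-1)}-k_{v(i+1)}&&(1\le i<p),\\
\si_{vp}&=\si_v^{[p]},&d_{vp}&=d_v/p-k_{v(p-1)}&&(v\ne\varnothing),
\end{align*}
where $\phi_v=\phi_{\si_v}$ for $v\ne\varnothing$. Note that $d_v=\sum_{i=1}^pid_{vi}$ for $v\ne\varnothing$. We call $\xi$ a \emph{configuration} of depth $h$ if $\si_v\ge0$ and $d_v\ge0$ for all non-empty $v$, and we define
\[
\cF(\xi)=\sum_{|v|<h}E(\xi_{v1},\dots,\xi_{v(p-1)})+\sum_{|v|=h}d_vM(\si_v),\qquad F_p=\sup_\xi\cF(\xi).
\]
The supremum is over configurations of all depths. Increasing $h$ does not change $\cF(\xi)$, because $M(\si^{[p]})=pM(\si)$. The configurations form a convex set.

The measure $\phi_\varnothing^{[i]}$ gives mass $\pi^{-1}\sin(\pi i/p)x^{-1/p}$ to $(x,\infty)$. So replacing the \emph{first} letter $i$ of every word by $p-i$ preserves the set of configurations and the value of $\cF$. A configuration is \emph{symmetric} if it is fixed by this reflection.

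\begin{lemma}\label{basic}
We have $F_p>0$. In any configuration, each $\si_v$ has infinite mass, and its density in the coordinate $t=\log x$ is at most $p^{-|v|}\exp(-t/p^{|v|})$.
\end{lemma}

\begin{proof}
Choose a non-zero configuration of depth $1$ with $k_i$ proportional to $i(p-i)$. Dilating each $\xi_i$ by a factor $r$ and multiplying it by $r^{-1/p}$ gives another configuration. This replaces $E$ by $r^{-2/p}\bigl(E+\frac12\sum_{i=1}^p(k_i-k_{i-1})^2\log r\bigr)$, which is positive for large $r$.

The statement on masses follows from $|\si^{[i]}|=i|\si|/p$. If $\si$ has density $e^{-\alpha t}$ with $0<\alpha\le\frac12$, then $\phi_\si(u)=\pi u^\alpha/(\alpha\sin\pi\alpha)$. So $\si^{[i]}$ has density $p^{-1}e^{-\alpha t/p}\sin(\pi\alpha i/p)/\sin\pi\alpha\le p^{-1}e^{-\alpha t/p}$. The bound follows by induction on $|v|$.
\end{proof}

\subsection{Concavity}

We now use the coordinate $t=\log x$. Let $c_\eta(t)$ be the mass of $\eta$ above $t$ when $t>0$, and the mass below $t$ when $t<0$. Put $\kappa(t)=\log(1+e^{-|t|})$, and define
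\begin{gather*}
\cB(\eta,\eta')=\int c_\eta c_{\eta'}\,dt,\qquad\cK(\eta,\eta')=\iint\kappa(t-t')\,d\eta\,d\eta',\\
\cD(\eta)=-\tfrac12\iint\log(1-e^{-|t-t'|})\,d\eta\,d\eta.
\end{gather*}
We write $\cB(\eta)=\cB(\eta,\eta)$, and similarly for $\cK$. Separating the term $\max(t,t')$ from $\log|x\pm y|$ gives
\begin{equation}\label{split}
\begin{aligned}
I(\eta)&=2|\eta|M(\eta)-\cB(\eta)-2\cD(\eta),\\
J(\eta,\eta')&=|\eta|M(\eta')+|\eta'|M(\eta)-\cB(\eta,\eta')+\cK(\eta,\eta').
\end{aligned}
\end{equation}
In the next two lemmas the measures are signed, with bounded and exponentially decaying densities; $|\eta|$ still means $\int d\eta$. Put $\gamma(\eta)=(\log2)^{-1/2}\int\kappa\,d\eta$.

\begin{lemma}\label{ineq1}
For any $\eta_1,\dots,\eta_p$,
\[
\sum_{i<p}\bigl(\cB(\eta_i)-\cB(\eta_i,\eta_{i+1})+\cK(\eta_i,\eta_{i+1})\bigr)+\frac{p-1}{2p}\cB(\eta_p)\ge-\cos\frac\pi{p+1}\sum_{i=1}^p\gamma(\eta_i)^2.
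\]
\end{lemma}

\begin{proof}
The Fourier transform $\hat\kappa(y)=y^{-2}-\pi/(y\sinh\pi y)$ lies between $0$ and $y^{-2}$. Let $\cK'=\cK-\gamma^2$, and let $\delta$ be the unit mass at $t=0$. Then $\cK'(\eta)=\min_a\cK(\eta-a\delta)$, so by Parseval's formula
\[
0\le\cK'(\eta)\le\cK(\eta-|\eta|\delta)\le\frac1{2\pi}\int\frac{\bigl|\hat\eta(y)-|\eta|\bigr|^2}{y^2}\,dy=\cB(\eta).
\]
The form $\sum_{i<p}(x_i^2-x_ix_{i+1})+\frac{p-1}{2p}x_p^2$ equals $\frac12\sum_{i=1}^p(x_i-x_{i-1}-x_p/p)^2$, where $x_0=0$. So the left-hand side in the lemma does not increase when we replace $\cB$ by $\cK'$. It is then at least $\sum_{i<p}\gamma(\eta_i)\gamma(\eta_{i+1})$. The least eigenvalue of a path on $p$ vertices is $-2\cos\frac\pi{p+1}$, which gives the result.
\end{proof}

\begin{lemma}\label{ineq2}
We have $\cD(\eta)\ge0$ and $\cD(\eta)-\cD(\eta^{[p]})\ge\cos\frac\pi{p+1}\,\gamma(\eta)^2$.
\end{lemma}

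\begin{proof}
For real $q\ge1$ let $\cD_q$ be the form with kernel $-\frac12\log(1-e^{-q|t|})$, so that $\cD_p(\eta)=\cD(\eta^{[p]})$. This kernel has Fourier transform
\[
\sum_{m\ge1}\frac q{m^2q^2+y^2}=\frac\pi{2y}\coth\frac{\pi y}q-\frac q{2y^2},
\]
which is positive. Writing $a=\pi y/q$ and using $\sinh^2a\ge a^2+a^4/3$, minus its derivative in $q$ is
\[
\frac1{2y^2}\Bigl(1-\frac{a^2}{\sinh^2a}\Bigr)\ge\frac1{2y^2+6q^2/\pi^2}.
\]
Now $\int\kappa'^2=2\log2-1$ and $\int\kappa^2=\frac12\sum_{m\ge1}m^{-3}$. So the Cauchy--Schwarz inequality gives
\[
\gamma(\eta)^2\log2\le-\partial_q\cD_q(\eta)\Bigl(2\int\kappa'^2+\frac{6q^2}{\pi^2}\int\kappa^2\Bigr)\le-\partial_q\cD_q(\eta)\,(0.78+0.37q^2).
\]
Also $\cD_1-\cD_2=\frac12\cK\ge\frac12\gamma^2$. Hence
\[
\cD_1-\cD_p\ge\Bigl(\frac12+\int_2^p\frac{\log2\;dq}{0.78+0.37q^2}\Bigr)\gamma^2.
\]
The integrand is convex, so the midpoint rule on unit intervals gives a lower bound. It shows that the bracket exceeds $0.72$ for $p=3$, exceeds $0.93$ for $p=5$, and exceeds $1$ for $p\ge7$. As $\cos\frac\pi4<0.71$ and $\cos\frac\pi6<0.87$, we are done.
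\end{proof}

\begin{propn}\label{concave}
The functional $\cF$ is concave. Hence $F_p$ is the supremum of $\cF$ over symmetric configurations.
\end{propn}

\begin{proof}
The functional is a polynomial of degree $2$ in $\xi$. Its quadratic part $\cF_2$ is given by the same definitions with $\phi_\varnothing$ replaced by $0$. We must show that $\cF_2(\xi)\le0$ when $\xi$ is the difference of two configurations. The resulting signed measures $\si_v$ have bounded, exponentially decaying densities. We put $\si_v=0$ if $v$ is empty or begins with $p$.

Fix $v$, and write $\si=\si_v$, $\xi_i=\xi_{vi}$ and $\eta_i=\si_{vi}=\si^{[i]}-\xi_i$ for $1\le i\le p$. We claim that
\begin{equation}\label{holes}
E(\xi_1,\dots,\xi_{p-1})=\sum_{i<p}\bigl(I(\eta_i)-J(\eta_i,\eta_{i+1})\bigr)+\tfrac12I(\eta_p)-\tfrac12I(\si).
\end{equation}
For $x>0$ put $\psi(a)=\int\log|x^{1/p}+y\zeta^a|\,d\si(y)$, which is an even function of $a$. Taking real parts in \eqref{pot}, on the positive axis and in the limit on the negative axis, gives
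\[
\int\log(x+y)\,d\si^{[i]}(y)=\sum_{a=1-i,\dots,i-1}\psi(a),\qquad\int\log|x-y|\,d\si^{[i]}(y)=\sum_{a=2-i,\dots,i}\psi(a),
\]
where $a$ increases in steps of $2$. So for $i<p$, with $\si^{[0]}=0$,
\[
2\int\log|x-y|\,d\si^{[i]}(y)=\int\log(x+y)\,d(\si^{[i-1]}+\si^{[i+1]})(y).
\]
This shows that the terms linear in $\xi$ on the right of \eqref{holes} vanish. It also reduces the terms independent of $\xi$ to $\frac12\bigl(I(\si^{[p]})-J(\si^{[p-1]},\si^{[p]})-I(\si)\bigr)$. This is zero, because $\int\psi(p)\,d\si^{[p]}(x)=I(\si)$. The claim follows.

Now substitute \eqref{split} in \eqref{holes}, using $|\eta_i|=i|\si|/p-k_{vi}$, $M(\eta_p)=pM(\si)$ and $\cB(\eta_p)=p\cB(\si)$. We obtain
\[
E(\xi_1,\dots,\xi_{p-1})+\sum_{i=1}^pd_{vi}M(\eta_i)-d_vM(\si)=-\cR_v,
\]
where $\cR_v$ is the left-hand side in Lemma~\ref{ineq1} plus $2\sum_{i<p}\cD(\eta_i)+\cD(\eta_p)-\cD(\si)$. (For $v=\varnothing$ the terms involving $\si$ and $\eta_p$ are zero.) Summing over $v$ gives $\cF_2(\xi)=-\sum_{|v|<h}\cR_v$. By Lemmas~\ref{ineq1} and~\ref{ineq2},
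\[
\cR_v\ge\sum_{i<p}\cD(\si_{vi})+\sum_{i\le p}\cD(\si_{vip})-\cD(\si_v).
\]
If $v$ ends in a letter other than $p$, the term $-\cD(\si_v)$ is cancelled by a term in the first sum for the parent of $v$. If $v$ ends in $p$, it is cancelled by a term in the second sum for the grandparent of $v$. The remaining terms are non-negative, so $\cF_2(\xi)\le0$.

For the second statement, average a configuration with its reflection.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $\epsilon=1$ in the linear case and $\epsilon=\frac12$ in the spin case. For a module $D$ of size $n$, define
\[
\val_s(D)=\frac{(s\sqrt\epsilon)^n}{n!}\dim D.
\]
Suppose $N=N_d(f)$ is a nested character depending on $s$, with $k=O(s)$ beads and $2p\mid k$. By \eqref{exp} and Proposition~\ref{formula}(2), we can choose $r$ growing fast enough that Lemma~\ref{asym} applies to $H=(\frac{2r+su}{2r-su})^r$ and
\begin{equation}\label{start}
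\val_s(N)=S_d(f;H)\,e^{O(s)}.
\end{equation}

We also need to compare $\wt$ with $E$. By \eqref{split}, if $\xi_0=\xi_p=0$ and $d_i=2|\xi_i|-|\xi_{i-1}|-|\xi_{i+1}|$, then
\begin{equation}\label{esplit}
E(\xi_1,\dots,\xi_{p-1})=\sum_{i<p}d_iM(\xi_i)-\frac12\sum_{i=1}^p\cB(\xi_i-\xi_{i-1})-\sum_{i<p}\bigl(2\cD(\xi_i)+\cK(\xi_i,\xi_{i+1})\bigr).
\end{equation}
Let $E^*(X)$ be the right-hand side for the counting measures of sets $X_1,\dots,X_{p-1}$, with the diagonal terms omitted from $\cD$. In the spin case we put $X_{p-i}=X_i$ for $i\le l$. From the definition of $\wt$,
\begin{equation}\label{wtE}
\log\wt(X)=E^*(X)\quad\text{(linear)},\qquad2\log\wt(X)=E^*(X)+\sum_{x\in X_l}\log\frac2x\quad\text{(spin)}.
\end{equation}

\begin{lemma}\label{lower}
Let $\xi$ be a symmetric configuration. There is a constant $\alpha$, and for each $s\in\mathbb N$ an irreducible module $D_s$ of size $\alpha s^2+O(s)$, such that $\log\val_s(D_s)\ge(\epsilon\cF(\xi)-o(1))s^2$.
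\end{lemma}

\begin{proof}
Let $\xi$ have depth $h$. We define multiples $\tilde d_v=sd_v+O(1)$ of $2p$, and irreducible characters $f_v\in\Lambda(\tilde d_v)$ of Schur algebras, by downward induction on $|v|$. If $|v|=h$, let $\tilde d_v=2p\lfloor sd_v/2p\rfloor$, and let $f_v=L_\mu$, where $\mu$ has $\lfloor s\si_v((1,\infty))\rfloor$ parts equal to $\tilde d_v$. If $0<|v|<h$, let $\tilde d_v=\sum_ii\tilde d_{vi}$, and use the linear case to define
\[
f_v(Y)=N_{(\tilde d_{v1},\dots,\tilde d_{v(p-1)})}(f_{v1},\dots,f_{v(p-1)})(H_Y)\cdot f_{vp}(Y^p).
\]
This is an irreducible character in $\Lambda(\tilde d_v)$, by Corollary~\ref{schur}(1) and Steinberg's theorem. Let $D_s$ be the reduction of $N_{(\tilde d_1,\dots,\tilde d_l)}(f_1,\dots,f_l)$, in whichever case we are considering. The size of a core is a quadratic polynomial in $d$, so $D_s$ has size $\alpha s^2+O(s)$.

All terms in \eqref{sum} are non-negative, so we may keep just one in \eqref{start}. By Lemma~\ref{asym}, $Z_i\to\phi_\varnothing^{[i]}\ge\xi_i$. We can therefore choose $X_i\subseteq Z_i$ of the required size, within a fixed compact set, with $X_i\to\xi_i$. Then $Z_i\setminus X_i\to\si_i$ and $\log a_X\ge-O(s\log s)$. The bound on the gaps controls the logarithmic singularity, so \eqref{wtE} gives $s^{-2}\log\wt(X)\to\epsilon E(\xi_1,\dots,\xi_{p-1})$.

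It remains to bound $f_v(Y)$ from below when $Y\to\si_v$. If $|v|<h$, delete fewer than $p$ elements so that $p$ divides $|Y|$. Then apply Proposition~\ref{formula}(1) and choose a term in the same way; Lemma~\ref{asym} applies because $\si_v\ne0$. If $|v|=h$, the monomial of highest weight, evaluated at the largest elements of $Y$, gives $\log f_v(Y)\ge(d_vM(\si_v)-o(1))s^2$.

In the spin case only words with first letter at most $l$ are used, and by symmetry these give half of the contribution of the non-empty words to $\cF(\xi)$. So in both cases the estimates add up to $\epsilon\cF(\xi)$.
\end{proof}

\begin{lemma}\label{upper}
If $s\to\infty$ and $D_s$ is irreducible of size $O(s^2)$, then $\log\val_s(D_s)\le(\epsilon F_p+o(1))s^2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{dom} we may replace $D_s$ by a nested character $N_{\tilde d}(f)$ with $O(s)$ beads, at the cost of a factor $s^{O(s)}$. Fix $h\ge1$. We pass to a subsequence realising the upper limit of $s^{-2}\log\val_s(D_s)$, and to further subsequences as needed.

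Since $\sum_Xa_X\le h_1^{k_1+\dots+k_l}\le s^{O(s)}$, there is a choice of $X$ for which
\[
S_{\tilde d}(f;H)\le s^{O(s)}\wt(X)\prod_if_i(Y_i),\qquad Y_i=Z_i\setminus X_i.
\]
By Lemma~\ref{asym} we may assume that each $\tilde d_i/s$ converges, and that $X_i\to\xi_i$ for a finite measure $\xi_i\le\phi_\varnothing^{[i]}$. Then $Y_i\to\si_i$.

Now suppose $0<|v|<h$ and that we have a factor $f_v(Y_v)$, where $f_v=L_\mu$ with $\mu_1\le\tilde d_v$, and $Y_v\to\si_v$ with $\si_v$ of infinite mass. Write it as $L_{\mu^0}(Y_v)L_{\mu^1}(Y_v^p)$. Apply Corollary~\ref{schur}(2) to $\mu^0$ with $y=1/s$, obtaining a nested character with $k$ beads, whose parameters we call $\tilde d_{vi}$ and $f_{vi}$ for $i<p$. Add further copies of $1/s$ to make the number of variables divisible by $p$. Using Proposition~\ref{formula}(1) and repeating the last paragraph, we obtain sets $X_{vi}\to\xi_{vi}$ and $Y_{vi}\to\si_{vi}$ for $i<p$. Put
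\[
f_{vp}=L_{\mu^1},\qquad Y_{vp}=Y_v^p,\qquad\tilde d_{vp}=(\tilde d_v+2p-k)/p\ge\mu^1_1.
\]
Then
\[
f_v(Y_v)\le s^{O(s)}\wt(X_{v1},\dots,X_{v(p-1)})\prod_{i=1}^pf_{vi}(Y_{vi}).
\]
When $|v|=h$ we bound $f_v(Y_v)$ by \eqref{crude}. In the spin case we extend all the data to words with first letter greater than $l$ by reflection.

Consider the limit of $s^{-2}E^*$ at one of the words $v$ with $|v|<h$. The first sum in \eqref{esplit} converges. The $\cD$ and $\cK$ terms have non-negative kernels, so they are lower semicontinuous. The $\cB$ terms have non-negative integrands which converge pointwise, so Fatou's lemma applies. The extra term in the spin case of \eqref{wtE} is at most $O(s)+\int_{t<0}\sum_{i\le l}(c_i-c_{i-1})\,dt$, where $c_i$ is the function $c_\eta$ for the counting measure of $X_i$. Combined with the $\cB$ terms, it replaces $(c_i-c_{i-1})^2$ by $(c_i-c_{i-1})^2-(c_i-c_{i-1})$ for $t<0$. This is non-negative, since the $c_i$ are integers, and has the same scaled limit.

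If $\lim|X_{vi}|/s>|\xi_{vi}|$ for some $v$ and $i$, then mass has escaped to $t=-\infty$. In that case one of the limiting $\cB$ integrals diverges, so $s^{-2}\log\val_s(D_s)\to-\infty$ and we are done. Otherwise $\tilde d_v/s\to d_v$ for all $v$, and $\xi$ satisfies the definition of a configuration except perhaps for compactness of supports. Defining $E$ by \eqref{esplit}, we have
\[
\limsup\frac{\log\val_s(D_s)}{\epsilon s^2}\le\cF(\xi)+\sum_{|v|=h}d_v\int\kappa\,d\si_v.
\]

We may assume $\cF(\xi)>-\infty$, so that every term in \eqref{esplit} is finite. Replace each $\xi_v$ by a compactly supported $\xi'_v\le\xi_v$ of mass $(1-\delta)|\xi_v|$. This multiplies each $d_v$ by $1-\delta$ and increases each $\si_v$, so $\xi'$ is a configuration. By dominated convergence $\cF(\xi')\to\cF(\xi)$ as $\delta\to0$. Hence $\cF(\xi)\le F_p$.

Finally $\sum_{|v|=h}d_v\le\sum_{i<p}d_i$, which is bounded independently of $h$, and $\int\kappa\,d\si_v=O(p^{-h})$ by Lemma~\ref{basic}. Letting $h\to\infty$ gives the result.
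\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B(n)$ denote $b(n)$ in the linear case and $\hat b(n)$ in the spin case. The trivial bound $B(n)\le\sqrt{2\,n!}$ gives $\log\val_s(D)\le\frac12\epsilon s^2+O(1)$ for every irreducible $D$. So by Lemmas~\ref{basic} and~\ref{lower} and Proposition~\ref{concave} we have $0<F_p\le\frac12$.

Apply Lemma~\ref{upper} to a largest irreducible module of size $n$, with $\epsilon s^2=n/(2F_p)$. This gives
\[
B(n)\le n!\,(2F_p/n)^{n/2}e^{n/2+o(n)}=\sqrt{n!}\;\theta_p^{\,n}e^{o(n)}.
\]
Conversely, take a symmetric configuration with $\cF=\cF(\xi)>0$, and write the size of the module $D_s$ in Lemma~\ref{lower} as $n=a\epsilon s^2+O(s)$. The trivial bound shows that $a>0$. By Stirling's formula,
\[
\frac1n\log\frac{\dim D_s}{\sqrt{n!}}\ge\frac\cF a+\frac12\log a-\frac12-o(1)\ge\frac12\log(2\cF)-o(1),
\]
since the middle expression is smallest at $a=2\cF$. Consecutive values of $s$ give sizes differing by $O(\sqrt n)$, and $B(n)$ is non-decreasing. So the same lower bound holds for $B(n)$ for all large $n$. By Proposition~\ref{concave} we can take $\cF$ arbitrarily close to $F_p$. Hence $B(n)=\sqrt{n!}\,\theta_p^{\,n}e^{o(n)}$ in both cases.

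It remains to show that $\theta_p\ne1$. Otherwise, since $\dim D^\la\le\chi^\la(1)$, there would be $p$-regular partitions $\la$ of $n$ with $\chi^\la(1)=\sqrt{n!}\,e^{-o(n)}$. By \cite{LS,VK}, their diagrams, scaled by $n^{-1/2}$, would converge to the Logan--Shepp--Vershik--Kerov curve. This curve is tangent to both axes, whereas consecutive columns of a $p$-regular partition differ in length by at most $p-1$. This contradiction shows that $\theta_p<1$.
\end{proof}

\begin{thebibliography}{BMO}

\bibitem[AE]{AE} A.~Aggarwal \& D.~Elboim, On the maximal dimension of an irreducible representation of the symmetric group, arXiv:2605.25995.

\bibitem[ABO]{ABO} G.~Andrews, C.~Bessenrodt \& J.~Olsson, Partition identities and labels for some modular characters, \emph{Trans. Amer. Math. Soc.} \textbf{344} (1994).

\bibitem[BN]{BN} J.~Beck \& H.~Nakajima, Crystal bases and two-sided cells of quantum affine algebras, \emph{Duke Math. J.} \textbf{123} (2004).

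\bibitem[BHR]{BHR} D.~Bernstein, A.~Henke \& A.~Regev, Maximal projective degrees for strict partitions, \emph{Electron. J. Combin.} \textbf{14} (2007).

\bibitem[BMO]{BMO} C.~Bessenrodt, A.~Morris \& J.~Olsson, Decomposition matrices for spin characters of symmetric groups at characteristic $3$, \emph{J. Algebra} \textbf{164} (1994).

\bibitem[BK]{BK} J.~Brundan \& A.~Kleshchev, James' regularization theorem for double covers of symmetric groups, \emph{J. Algebra} \textbf{306} (2006).

\bibitem[FGJ]{FGJ} S.~Fallat, M.~Gekhtman \& C.~Johnson, Spectral structures of irreducible totally nonnegative matrices, \emph{SIAM J. Matrix Anal. Appl.} \textbf{22} (2000).

\bibitem[Fa]{Fa} M.~Fayers, Irreducible Specht modules for Hecke algebras of type A, \emph{Adv. Math.} \textbf{193} (2005).

\bibitem[FKM]{FKM} M.~Fayers, A.~Kleshchev \& L.~Morotti, Decomposition numbers for abelian defect RoCK blocks of double covers of symmetric groups, arXiv:2303.03304.

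\bibitem[FM]{FM} M.~Fayers \& L.~Morotti, On the irreducible spin representations of symmetric and alternating groups which remain irreducible in characteristic $3$, arXiv:2208.05207.

\bibitem[FS]{FS} B.~Feigin \& A.~Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem[FK]{FK} P.~Forrester \& M.~Kieburg, Relating the Bures measure to the Cauchy two-matrix model, \emph{Comm. Math. Phys.} \textbf{342} (2016).

\bibitem[Gr]{Gr} J.~Green, \emph{Polynomial representations of $\mathrm{GL}_n$}, Lecture Notes in Mathematics 830, Springer, 1980.

\bibitem[GLT]{GLT} R.~Guralnick, M.~Larsen \& P.~H.~Tiep, Representation growth in positive characteristic and conjugacy classes of maximal subgroups, arXiv:1009.2437.

\bibitem[Ja]{Ja} J.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

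\bibitem[KKT]{KKT} S.-J.~Kang, M.~Kashiwara \& S.~Tsuchioka, Quiver Hecke superalgebras, \emph{J. Reine Angew. Math.} \textbf{711} (2016).

\bibitem[K1]{K1} A.~Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem[K2]{K2} A.~Kleshchev, Imaginary Schur--Weyl duality for quiver Hecke superalgebras, arXiv:2411.02735.

\bibitem[KL]{KL} A.~Kleshchev \& M.~Livesey, RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras, \emph{Mem. Amer. Math. Soc.} \textbf{309} (2025).

\bibitem[LP]{LP} T.~Lam \& P.~Pylyavskyy, Total positivity in loop groups, I: whirls and curls, \emph{Adv. Math.} \textbf{230} (2012).

\bibitem[LS]{LS} B.~Logan \& L.~Shepp, A variational problem for random Young tableaux, \emph{Adv. Math.} \textbf{26} (1977).

\bibitem[Mac]{Mac} I.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

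\bibitem[NS]{NS} E.~Nikishin \& V.~Sorokin, \emph{Rational approximations and orthogonality}, Amer. Math. Soc., 1991.

\bibitem[Pi]{Pi} A.~Pinkus, \emph{Totally positive matrices}, Cambridge University Press, 2010.

\bibitem[Ro]{Ro} S.~Rostam, Limit shape for regularisation of large partitions under the Plancherel measure, arXiv:2302.07115.

\bibitem[Tu]{Tu} W.~Turner, Rock blocks, \emph{Mem. Amer. Math. Soc.} \textbf{202} (2009).

\bibitem[VK]{VK} A.~Vershik \& S.~Kerov, Asymptotic of the largest and the typical dimensions of irreducible representations of a symmetric group, \emph{Funct. Anal. Appl.} \textbf{19} (1985).

\end{thebibliography}

\end{document}
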